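\documentclass[aps,twocolumn,floatfix,nofootinbib]{revtex4}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{hyperref}

\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\GO}{{\mathbb{G}_0}}
\newcommand{\UU}{\mathbb{U}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\iw}{\int_0^\infty\!\frac{d\omega}{2\pi}\,}

\begin{document}

\title{Response relations far from equilibrium in fluctuational electrodynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Green-Kubo and Kirkwood relations express radiative heat conductances and vacuum friction through fluctuations, but only for infinitesimal temperature differences and velocities. We extend them to steady states arbitrarily far from equilibrium. For any number of reciprocal objects of arbitrary shape, the matrix of time-integrated heat flux correlations lies between two matrices that are fixed by the mean fluxes. Both bounds are sharp, and together they return the Green-Kubo relation in equilibrium. The lower bound is the thermodynamic uncertainty relation, with its classical constant, for every linear combination of fluxes; for general linear bosonic transport it was known only for fluxes into individual reservoirs. It follows from a convexity property of the photon counting statistics, which also gives a parabolic bound on large fluctuations. Both consequences extend to forces and torques on sliding or rotating objects, superradiant modes included, and they limit the efficiency of radiative heat engines.
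\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
Close to equilibrium, the mean value of a flux and the strength of its noise determine each other. For thermal radiation this was worked out by Golyk, Kr\"uger and Kardar~\cite{GKK}. They showed that the powers $H^{(\alpha)}$ absorbed by objects in vacuum obey the Green-Kubo (GK) relation
\begin{equation}\label{GK}
-\frac{\partial\langle H^{(\beta)}\rangle}{\partial T_\alpha}=\frac{1}{k_BT^2}\int_0^\infty dt\,\langle H^{(\alpha)}(t)H^{(\beta)}(0)\rangle^{eq},
\end{equation}
where all temperatures $T_\alpha$ equal $T$. They also confirmed the Kirkwood formula for the coefficient of vacuum friction,
\begin{equation}\label{Kirkwood}
\gamma=\frac{1}{k_BT}\int_0^\infty dt\,\langle\delta F(t)\,\delta F(0)\rangle^{eq},
\end{equation}
with $\delta F=F-\langle F\rangle$. Herz and Biehs extended Eq.~\eqref{GK} to nonreciprocal media~\cite{Herz}. In many experiments, however, temperature differences are as large as the temperatures themselves. The variance~\cite{HerzVar} and counting statistics~\cite{Tang} of the radiative flux have been computed in this regime, where Eq.~\eqref{GK} no longer applies.

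The correlation integral itself can be defined in any steady state,
\begin{equation}\label{K}
K_{\alpha\beta}=\frac12\int_{-\infty}^\infty dt\,\langle\{\delta H^{(\alpha)}(t),\delta H^{(\beta)}(0)\}_S\rangle,
\end{equation}
where $\{\cdot,\cdot\}_S$ is half the anticommutator. We collect the fluxes in a vector $\bH$ and the numbers $1/k_BT_\alpha$ in a vector $\bA$, so that $\sigma=\bA\cdot\langle\bH\rangle$ is the rate of entropy production in units of $k_B$. Equation~\eqref{GK} then says that $\langle\bH\rangle=K\bA$ to first order in the temperature differences. For Markov jump processes, what remains of this equality far from equilibrium is the thermodynamic uncertainty relation~\cite{Barato,Gingrich,Dechant},
\begin{equation}\label{TUR}
(\bu\cdot\langle\bH\rangle)^2\le\sigma\,\bu^TK\bu\qquad\text{for all real }\bu.
\end{equation}

Equation~\eqref{TUR} is not a general law. It fails for electrons in coherent conductors~\cite{BHS,Agarwalla}, which obey weaker bounds~\cite{BS,BSld,Acciai}, and for classical systems with inertia~\cite{Pendulum}. For linear bosonic transport, Saryal {\it et al.} proved it for two reservoirs~\cite{Saryal}. Palmqvist {\it et al.} allowed any number of reservoirs, but their bounds involve only the diagonal elements $K_{\alpha\alpha}$~\cite{Palmqvist}. Related results exist for particular cycles of two or three oscillators~\cite{Sacchi,Sammartino}. Arbitrary currents were treated recently by Tesser and Splettstoesser~\cite{Tesser}, with $\sigma$ replaced by a cost that can grow exponentially with the number of transport channels. To our knowledge, it has remained open whether Eq.~\eqref{TUR} holds for radiation once the correlations between different objects are included.

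In this paper we prove that it does for reciprocal objects, even with $\sigma$ replaced by a smaller rate $\sigma_*$. In Sec.~\ref{sec:heat} we combine this with an exact extension of Eq.~\eqref{GK} and so bound $K$ from both sides at arbitrary temperatures. Section~\ref{sec:large} gives a bound on large fluctuations, and Sec.~\ref{sec:nonrec} treats nonreciprocal media. In Sec.~\ref{sec:velocity} we include forces and torques, and obtain the counterpart of Eq.~\eqref{Kirkwood} at finite velocity. Consequences for measurements and the limits of the results are discussed in Sec.~\ref{sec:summary}.

The proofs in Refs.~\cite{Saryal,Palmqvist} use the fact that boson bunching raises the noise of a single flux above that of a model with independent jumps. We will see that this is false for combinations of fluxes. Our argument rests instead on an inequality for the determinant that generates the photon statistics, Eq.~\eqref{key}.

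\section{Finite temperature differences}\label{sec:temp}
\subsection{Radiative heat transfer}\label{sec:heat}
Consider $N$ separated objects at rest, of arbitrary shape. Each is made of linear passive material and is in equilibrium at its own temperature $T_\alpha>0$. The environment carries the label $\alpha=0$, with $H^{(0)}=-\sum_{\alpha\ge1}H^{(\alpha)}$.

At frequency $\omega$, the thermal sources of $\alpha$ form a vector $a_\alpha$ of independent bosonic modes, or channels. Their occupation is $n_\alpha=1/(e^{x_\alpha}-1)$, with $x_\alpha=\hbar\omega/k_BT_\alpha$. Appendix~\ref{app:channels} shows that the work done by the field on $\alpha$ is
\begin{equation}\label{inout}
\begin{split}
&\int dt\,H^{(\alpha)}(t)=\iw\hbar\omega\,m_\alpha,\\
&m_\alpha=b_\alpha^\dagger b_\alpha-a_\alpha^\dagger a_\alpha,\qquad b=\UU a,
\end{split}
\end{equation}
with a unitary matrix $\UU$. Its blocks for $\alpha,\beta\ge1$ are
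\begin{equation}\label{U}
\UU_{\alpha\beta}=\delta_{\alpha\beta}+2i\sqrt{\Im\VV_\alpha}\;\mathbb{G}\,\sqrt{\Im\VV_\beta}\,.
\end{equation}
Here $\mathbb{G}$ is the Green's function of the whole system, $\VV_\alpha$ is the scattering potential of $\alpha$~\cite{Trace}, and $\Im\VV=(\VV-\VV^\dagger)/2i$. Evanescent waves and all orders of multiple scattering are included. The transmission from $\beta$ to $\alpha\neq\beta$ is $\mathcal{T}_{\alpha\beta}=\|\UU_{\alpha\beta}\|^2$, where $\|X\|^2=\Tr X^\dagger X$.

We identify a list of real numbers $u_\alpha$ with the diagonal matrix $u$ that equals $u_\alpha$ on the channels of $\alpha$, and likewise for $n$ and $x$. Then $u\cdot m=a^\dagger\DD a$ with $\DD=\UU^\dagger u\UU-u$, and Wick's theorem gives
\begin{align}
\bu\cdot\langle\bH\rangle&=\iw\hbar\omega\Tr[\DD n],\label{mean}\\
\bu^TK\bu&=\frac12\iw(\hbar\omega)^2\Tr[\DD(1+n)\DD n].\label{noise}
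\end{align}
The last trace equals $\Tr[\DD^2n(1+n)]-\frac12\|[\DD,n]\|^2$. Since $\DD^2=[u,\UU]^\dagger[u,\UU]$, the first term is $\sum_{\alpha\ne\beta}\mathcal{T}_{\alpha\beta}(u_\alpha-u_\beta)^2n_\beta(1+n_\beta)$. We use $\hbar\omega\,n_\beta(1+n_\beta)=k_BT_\beta^2\,\partial n_\beta/\partial T_\beta$ and compare with Eq.~\eqref{mean} to find
\begin{equation}\label{exact}
\bu^TK\bu=\bu^T\Lambda\bu-\frac14\iw(\hbar\omega)^2\big\|[u,\UU n\UU^\dagger]\big\|^2.
\end{equation}
The symmetric matrix $\Lambda$ contains the differential conductances at the actual temperatures,
\begin{equation}\label{Lambda}
\bu^T\Lambda\bu=\frac{k_B}{2}\sum_{\alpha\ne\beta}(u_\alpha-u_\beta)^2\,T_\beta^2\,\frac{\partial\langle H^{(\alpha)}\rangle}{\partial T_\beta}.
\end{equation}
The last term of Eq.~\eqref{exact} is of second order in the temperature differences, so Eq.~\eqref{GK} is recovered for reciprocal objects in equilibrium. In general, $K\le\Lambda$. Equation~\eqref{exact} is B\"uttiker's noise formula~\cite{Buttiker} carried over to absorbing bodies, and bounds of this type are known for electrons~\cite{TesserFDB}. The difficulty lies in bounding $K$ from below.

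For this we need the statistics of the energies $\mathbf{Q}$ absorbed in a long time $\tau$, defined by counting the quanta in the modes $a$ and then in the modes $b$~\cite{Esposito}. Their generating function, $\lambda(\bxi)=\lim_{\tau\to\infty}\tau^{-1}\ln\langle e^{\bxi\cdot\mathbf{Q}}\rangle$, has the determinant form familiar from Refs.~\cite{Levitov,SaitoDhar,Tang} (see Appendix~\ref{app:counting}),
\begin{align}
\lambda(\bxi)&=\iw[\phi(\hbar\omega\xi)-\phi(0)],\label{lambda}\\
\phi(\chi)&=-\ln\det\left(1-Z_\chi^\dagger Z_\chi\right).\label{phi}
\end{align}
Here $Z_\chi=e^{\chi/2}Ze^{-\chi/2}$ and $Z=\UU e^{-x/2}$. We set $\phi=+\infty$ unless all singular values of $Z_\chi$ are below one. The function $\phi$ is convex, and its first two derivatives at zero along a direction $u$ are $\partial_u\phi(0)=u\cdot\langle m\rangle$ and $\partial_u^2\phi(0)=\Var(u\cdot m)$. For reciprocal objects, $\VV_\alpha^T=\VV_\alpha$, it obeys the fluctuation theorem
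\begin{equation}\label{FT}
\phi(\chi)=\phi(-x-\chi).
\end{equation}

The new ingredient, proved in Appendix~\ref{app:inequality}, is that every function of the form~\eqref{phi} satisfies
\begin{equation}\label{key}
\begin{split}
&[\partial_u\phi(\chi+\delta)-\partial_u\phi(\chi)]^2\\
&\quad\le\partial_u^2\phi(\chi)\,[\phi(\chi+2\delta)-2\phi(\chi+\delta)+\phi(\chi)],
\end{split}
\end{equation}
whenever $\phi(\chi)$ and $\phi(\chi+2\delta)$ are finite. For a general probability distribution one only has the Hammersley-Chapman-Robbins inequality~\cite{HCR}, in which the last bracket $\Delta$ is replaced by $e^\Delta-1$.

Let $f(\chi)=\phi(\chi)-\phi(-x/2)$. By convexity and Eq.~\eqref{FT}, $f\ge0$ and the gradient of $\phi$ vanishes at $-x/2$. We choose $\delta=-x/2-\chi$ in Eq.~\eqref{key}, so that $\phi(\chi+2\delta)=\phi(\chi)$, and obtain
\begin{equation}\label{diff}
(\partial_uf)^2\le2f\,\partial_u^2f .
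\end{equation}
For each $\epsilon>0$, the second derivative of $\sqrt{f+\epsilon}$ along any line is therefore non-negative. Letting $\epsilon\to0$ shows that {\it $\sqrt f$ is convex}, a much stronger property than the convexity of $f$.

We denote $f(0)$ by $B$. At $\chi=0$, Eq.~\eqref{diff} reads
\begin{equation}\label{mode}
(u\cdot\langle m\rangle)^2\le2B\Var(u\cdot m).
\end{equation}
Moreover, $\sqrt f$ lies above its tangent plane at zero, which means that
\begin{equation}\label{tangent}
\chi\cdot\langle m\rangle\le2\sqrt B\left[\sqrt{f(\chi)}-\sqrt B\right].
\end{equation}
(If $B=0$, both sides vanish by Eq.~\eqref{mode}.) Setting $\chi=-x/2$ gives $4B\le x\cdot\langle m\rangle$, and the frequency integral of the right hand side is $\sigma$. Hence $\sigma_*\le\sigma$, where
\begin{equation}\label{sigmastar}
\begin{split}
\sigma_*&\equiv4\iw B=-4\lambda(-\bA/2)\\
&=4\iw\ln\frac{\det(1-e^{-x/2}\UU^\dagger e^{-x/2}\UU)}{\det(1-e^{-x})}.
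\end{split}
\end{equation}
Finally, we take the square root of Eq.~\eqref{mode}, multiply by $\hbar\omega$, and integrate with the Cauchy-Schwarz inequality. Together with Eq.~\eqref{exact}, this gives our main result. For reciprocal objects at arbitrary temperatures, and for every real $\bu$,
\begin{equation}\label{main}
\frac{(\bu\cdot\langle\bH\rangle)^2}{\sigma}\le\frac{(\bu\cdot\langle\bH\rangle)^2}{\sigma_*}\le\bu^TK\bu\le\bu^T\Lambda\bu\,.
\end{equation}
(If $\sigma_*=0$, all mean fluxes vanish and the fractions are read as zero.) Optimizing over $\bu$, and separately choosing $\bu=\bA$, we get
\begin{equation}\label{chain}
\langle\bH\rangle^TK^{-1}\langle\bH\rangle\le\sigma_*\le\bA\cdot\langle\bH\rangle\le\bA^TK\bA,
\end{equation}
where $K$ is inverted on its range. Thus the GK formula, evaluated with the actual steady state noise, never underestimates the entropy production.

Neither side of Eq.~\eqref{main} can be improved by a constant factor, whatever the temperatures. The upper bound is attained when each channel is fully transmitted to a single partner, because $\UU n\UU^\dagger$ is then diagonal. In the opposite limit of weak coupling, $\UU n\UU^\dagger\to n$, and the trace in Eq.~\eqref{noise} becomes to leading order
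\begin{equation}\label{jump}
\sum_{\alpha\ne\beta}\mathcal{T}_{\alpha\beta}\,(u_\alpha-u_\beta)^2\,(1+n_\alpha)\,n_\beta .
\end{equation}
If the transmission is also confined to $\hbar\omega\ll k_BT_\alpha$, this gives $K_{\alpha\beta}=-k_B^2T_\alpha T_\beta\int\frac{d\omega}{2\pi}\mathcal{T}_{\alpha\beta}$ for $\alpha\ne\beta$. Then $K\bA=\langle\bH\rangle$, and all members of Eq.~\eqref{chain} coincide. These limits also show why an inequality is needed. Two objects joined by one open channel, or by many weak ones with the same total $\mathcal{T}_{12}$, have equal mean fluxes at all temperatures but different $K$.

Equation~\eqref{jump} is the noise of independent jumps. For the flux into a single object it is a lower bound at any coupling, which is the basis of Refs.~\cite{Saryal,Palmqvist}. To see that this fails in general, take four objects with one channel each, and let a balanced beam splitter connect objects $1,3$ to objects $2,4$. Set $n_1=n_4\ne n_2=n_3$ and consider $H^{(1)}+H^{(2)}$. Equation~\eqref{jump} gives $n_1(1+n_1)+n_2(1+n_2)$, while the trace in Eq.~\eqref{noise} is {\it smaller} by $(n_1-n_2)^2/2$.

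\subsection{Large fluctuations}\label{sec:large}
The probability of counting time-averaged fluxes $\mathbf{Q}/\tau=\mathbf{h}$ decays as $e^{-\tau\mathcal{R}(\mathbf{h})}$, with the rate function\footnote{This refers to the counted quanta. Energy stored in the field at the two ends of the time interval, which can modify far tails of heat distributions, is not included.}
\begin{equation}
\mathcal{R}(\mathbf{h})=\sup_{\bxi}\,[\bxi\cdot\mathbf{h}-\lambda(\bxi)].
\end{equation}
For $\kappa\ge0$, Eq.~\eqref{tangent} and $\phi(\chi)-\phi(0)=f(\chi)-B$ imply
\begin{equation}
\begin{split}
&\kappa\,\chi\cdot\langle m\rangle-[\phi(\chi)-\phi(0)]\\
&\qquad\le(\kappa-1)^2B-\left[\sqrt{f(\chi)}-\kappa\sqrt B\right]^2 .
\end{split}
\end{equation}
We drop the last term and integrate over frequency to get
\begin{equation}\label{LDstar}
\mathcal{R}(\kappa\langle\bH\rangle)\le\frac{\sigma_*}{4}(\kappa-1)^2,\qquad\kappa\ge0 .
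\end{equation}
Equality holds at $\kappa=1$, and also at $\kappa=0$ because $\lambda$ is minimal at $-\bA/2$. So $\sigma_*/4$ is the decay rate of the probability that all time-averaged fluxes vanish.

Equation~\eqref{FT} gives $\mathcal{R}(-\mathbf{h})=\mathcal{R}(\mathbf{h})+\bA\cdot\mathbf{h}$. With $\sigma_*\le\sigma$ and $(|\kappa|-1)^2+4|\kappa|=(|\kappa|+1)^2$, it follows that
\begin{equation}\label{LD}
\mathcal{R}(\kappa\langle\bH\rangle)\le\frac{\sigma}{4}(\kappa-1)^2\qquad\text{for all real }\kappa .
\end{equation}
The rate function of a single combination $\bu\cdot\bH$ obeys the same bounds, since it is obtained by restricting the supremum to $\bxi\parallel\bu$. Equation~\eqref{LD} is the parabolic bound established for Markov jump processes in Refs.~\cite{PBS,Gingrich}. Here it holds for quantum radiation at any coupling strength. The closest earlier result for coherent transport is a bound of different form for fermionic particle currents~\cite{BSld}.

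\subsection{Nonreciprocal media}\label{sec:nonrec}
Equations~\eqref{exact} and~\eqref{key} do not use reciprocity, but the lower bound needs it. For an ideal three-port circulator near equilibrium, $\langle\bH\rangle=k(1-C)\bA$ and $K=k(2-C-C^T)/2$, where $C$ is a cyclic permutation and $k>0$. This gives $\langle\bH\rangle^TK^{-1}\langle\bH\rangle=4\sigma/3$.

Following Refs.~\cite{Proesmans,Potts}, we therefore pair the system with its time-reversed partner, which has potentials $\VV_\alpha^T$ and is marked by a tilde. Appendix~\ref{app:counting} shows that $\tilde\phi(\chi)=\phi(-x-\chi)$. The sum $\phi+\tilde\phi$ thus obeys Eq.~\eqref{FT}, and it has the form~\eqref{phi} with the matrix $Z\oplus\tilde Z$. All steps above apply to it. Hence Eqs.~\eqref{main}, \eqref{chain}, \eqref{LDstar} and~\eqref{LD} hold for arbitrary nonreciprocal objects if $\langle\bH\rangle$, $K$, $\Lambda$, $\sigma$ and $\lambda$ are averaged over the two partners. The rate $\sigma_*$ is the same for both.

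\section{Finite velocities}\label{sec:velocity}
\subsection{Casimir force (vacuum friction)}\label{sec:friction}
A steady state at finite velocity requires a geometry that the motion leaves unchanged. We consider objects of arbitrary cross section that are invariant along $z$ and slide in this direction with velocities $v_\alpha$. The force along $z$ is $F^{(\alpha)}$, and $q$ is the conserved wave number. The same formulas describe coaxial bodies of revolution, if $v_\alpha$, $F^{(\alpha)}$ and $\hbar q$ are read as angular velocity, torque and angular momentum. We set $v_0=0$ and $F^{(0)}=-\sum_{\alpha\ge1}F^{(\alpha)}$, and assume that the steady state is stable.

Motion breaks reciprocity. However, the velocities are restored if time reversal is followed by a reflection, namely $z\to-z$ for sliding, or a reflection in a plane containing the axis for rotation. We assume that this combined operation also leaves the materials unchanged. This is so for isotropic achiral media. It remains so if they are magnetized perpendicular to the sliding direction, or along the axis of rotation.

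Each object is in equilibrium in its own frame, so that~\cite{Maghrebi,Maghrebi2}
\begin{equation}\label{xmoving}
x_\alpha=\frac{\hbar(\omega-qv_\alpha)}{k_BT_\alpha}.
\end{equation}
(For relativistic sliding, $T_\alpha$ is the rest frame temperature divided by the Lorentz factor.) Channels with $x_\alpha<0$ are superradiant. They amplify the field, and the number of quanta is no longer conserved. Nevertheless, Appendices~\ref{app:channels} and~\ref{app:counting} show that for each $(\omega,q)$ the energy and momentum gained by $\alpha$ are $\hbar\omega\,m_\alpha$ and $\hbar q\,m_\alpha$. They also show that the statistics of $m$ is still generated by Eq.~\eqref{phi}, now with
\begin{equation}\label{Zmoving}
Z=t_-\UU\,t_+,\qquad t_\pm=e^{-(|x|\pm x)/4},
\end{equation}
and a unitary $\UU$, and that Eq.~\eqref{FT} remains valid.

Equations~\eqref{diff}--\eqref{tangent} therefore hold for every $(\omega,q)$. We collect all $H^{(\alpha)}$ and $F^{(\alpha)}$ in a vector $\bI$, define $K$ for this vector as in Eq.~\eqref{K}, and extend $\bA$ by the entries $-v_\alpha/k_BT_\alpha$. The entropy production is
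\begin{equation}
\sigma=\bA\cdot\langle\bI\rangle=\sum_\alpha\frac{\langle H^{(\alpha)}\rangle-v_\alpha\langle F^{(\alpha)}\rangle}{k_BT_\alpha}.
\end{equation}
A combination $\sum_\alpha(u^H_\alpha H^{(\alpha)}+u^F_\alpha F^{(\alpha)})$ corresponds to the weights $\hbar\omega u^H_\alpha+\hbar qu^F_\alpha$ in Eq.~\eqref{mode}. Integrating over $\omega$ and summing over $q$ as before, we obtain
\begin{equation}\label{mainmoving}
(\bu\cdot\langle\bI\rangle)^2\le\sigma_*\,\bu^TK\bu,\qquad\sigma_*=-4\lambda(-\bA/2)\le\sigma .
\end{equation}
Equations~\eqref{chain}, \eqref{LDstar} and~\eqref{LD} likewise hold with $\bH$ replaced by $\bI$.

Let all temperatures equal $T$, and let one object move with velocity $v$ under the force $F$ of the field. Then $\sigma=-v\langle F\rangle/k_BT$, and Eq.~\eqref{mainmoving} gives
\begin{equation}\label{Kirkwood2}
0\le-\frac{\langle F\rangle}{v}\le\frac{1}{k_BT}\int_0^\infty dt\,\langle\{\delta F(t),\delta F(0)\}_S\rangle .
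\end{equation}
The Kirkwood integral, taken in the moving state, thus bounds the nonlinear friction coefficient, with equality as $v\to0$ by Eq.~\eqref{Kirkwood}. Without superradiance, this special case could also be derived by the method of Ref.~\cite{Palmqvist}.

As $T\to0$, the upper bound in Eq.~\eqref{Kirkwood2} becomes empty, but Eq.~\eqref{mode} does not. In this limit $\phi(-x/2)\to0$, so that $e^{-B}$ tends to the probability that no quanta are created at $(\omega,q)$. Equation~\eqref{mainmoving} then applies to quantum friction, with $\sigma_*/4$ equal to the decay rate of the vacuum.

\subsection{Radiative heat transfer and work}\label{sec:engine}
With unequal temperatures, the field can deliver the mechanical power $P=\sum_\alpha v_\alpha F^{(\alpha)}$. Such engines have been proposed with nonreciprocal plates and cylinders~\cite{Gelbwaser,Shah}. Suppose that the symmetry of Sec.~\ref{sec:friction} holds, and that each object and the environment is at one of two temperatures $T_h>T_c$. Let $\langle P\rangle>0$, let $\eta$ be its ratio to the heat drawn from the hot parts per unit time, and let $\eta_C=1-T_c/T_h$. Energy conservation gives $k_BT_c\,\sigma=\langle P\rangle(\eta_C/\eta-1)$. Applying Eq.~\eqref{mainmoving} to $P$, we find
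\begin{equation}\label{engine}
\frac{\eta_C}{\eta}\ge1+\frac{k_BT_c\,\langle P\rangle}{\int_0^\infty dt\,\langle\{\delta P(t),\delta P(0)\}_S\rangle}.
\end{equation}
This is the trade-off between power, efficiency and constancy that Pietzonka and Seifert derived for Markovian engines~\cite{PS}. It holds here for any number of moving parts and at finite speeds, although both the motion and the magnetization break time reversal symmetry.

\section{Experimental implications and summary}\label{sec:summary}
The outer members of Eq.~\eqref{main} contain only temperatures, mean fluxes and their temperature derivatives. Steady state calorimetry therefore confines the low frequency noise of any combination of fluxes to a known interval, without a model of the shapes or materials.

Conversely, measured noise gives a lower bound on the entropy production, and here the cross-correlations matter. Consider a chain of $N$ objects with equal conductances between neighbors, negligible loss to the environment, and a small uniform temperature gradient. Only the two end objects have a net flux, and for them $\langle H^{(\alpha)}\rangle^2/K_{\alpha\alpha}=\sigma/(N-1)$. The bound for a single flux, and the summed bound $\sigma\ge\sum_\alpha\langle H^{(\alpha)}\rangle^2/2K_{\alpha\alpha}$ of Ref.~\cite{Palmqvist}, both recover the fraction $1/(N-1)$ of $\sigma$. Equation~\eqref{chain} recovers all of it. A comparison with Ref.~\cite{Tesser} is given in Appendix~\ref{app:compare}.

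In summary, the GK relation for radiative heat transfer is the equilibrium case of two sharp matrix inequalities that hold at arbitrary temperatures. The lower one follows from the convexity of the square root of the shifted generating function, and it extends to large fluctuations, to friction and to work. Since only Eqs.~\eqref{phi} and~\eqref{FT} enter its proof, it applies equally to phonons in harmonic networks and to linear circuits with time reversal symmetry. We have assumed linear materials in local equilibrium, and for moving objects a geometry that the motion preserves. For a single nonreciprocal system with no further symmetry, the best lower bound on $K$ remains open.

\appendix
\section{Sources as scattering channels}\label{app:channels}
We fix $\omega>0$ and, for moving objects, $q$, omitting the isolated frequencies where some $x_\alpha=0$. Let $\zeta_\alpha=\operatorname{sgn}x_\alpha$, which is $+1$ for the environment and for objects at rest. All operators act on fields inside the objects. We expand these fields in a finite orthonormal basis in each object, compatible with the symmetries used below. None of our inequalities depends on the size of the basis, so they persist in the limit, provided that the quantities in them converge.

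We write the electric field as $\mathbf{E}=\nu e$ and the total current in $\alpha$ as $\mathbf{J}_\alpha=c^2\nu\,p_\alpha/(4\pi i\omega)$, with $\nu=\sqrt{8\pi\hbar}\,\omega/c$ in Gaussian units. With $p=\sum_{\alpha\ge1}p_\alpha$ and the free Green's function $\GO$, the equations of fluctuational electrodynamics are~\cite{Trace,Gruner}
\begin{equation}\label{FE}
e=\GO\,p+\WW_0a_0,\qquad p_\alpha=\VV_\alpha e+\WW_\alpha a_\alpha .
\end{equation}
The matrices $\WW_\alpha\ge0$ are defined by $\Im\GO=\WW_0^2$ and $\Im\VV_\alpha=\zeta_\alpha\WW_\alpha^2$. For a moving object, $\VV_\alpha$ is its response in the laboratory frame.

The fluctuation-dissipation theorem in the frame of each object states that $\Im\VV_\alpha$ has the sign $\zeta_\alpha$, and that the components of $a_\alpha$ belong to independent thermal oscillators with Boltzmann factor $e^{-|x_\alpha|}$~\cite{Maghrebi,Maghrebi2}. They are annihilation operators if $\zeta_\alpha=1$ and creation operators if $\zeta_\alpha=-1$. In a long time $\tau$ the frequencies are spaced by $2\pi/\tau$, and we normalize each discrete mode by $[a_i,a_j^\dagger]=\zeta_i\delta_{ij}$.

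As in the Fisher-Lee construction~\cite{FisherLee}, we define outgoing amplitudes
\begin{equation}\label{b}
b_0=a_0+2i\WW_0\,p,\qquad b_\alpha=a_\alpha+2i\zeta_\alpha\WW_\alpha e .
\end{equation}
A source $a_\beta$ with $\beta\ge1$ produces the field $e=\mathbb{G}\WW_\beta a_\beta$, which gives Eq.~\eqref{U}. Let $m_\alpha=\zeta_\alpha(b_\alpha^\dagger b_\alpha-a_\alpha^\dagger a_\alpha)$, with all products symmetrized. Inserting Eq.~\eqref{b} and using Eq.~\eqref{FE}, we get
\begin{equation}\label{m}
m_\alpha=4\Im(e^\dagger p_\alpha)\ \ (\alpha\ge1),\qquad m_0=4\Im(p^\dagger e).
\end{equation}
The spectral density of the work is thus $2\Re(\mathbf{E}^\dagger\mathbf{J}_\alpha)=\hbar\omega\,m_\alpha$, as stated in Eq.~\eqref{inout}. By Faraday's law and charge conservation, the Lorentz force density along $z$ is $2\Re[\mathbf{J}^*\cdot\partial_z\mathbf{E}/i\omega]$ up to a divergence. The momentum transfer is therefore $q/\omega$ times the work. The same holds for the torque, with $\partial_z$ replaced by the generator of rotations.

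Equation~\eqref{m} implies $\sum_{\alpha\ge0}m_\alpha=0$. The linear map $b=\mathbb{S}a$ thus satisfies $\mathbb{S}^\dagger\zeta\mathbb{S}=\zeta$, and hence $\mathbb{S}\zeta\mathbb{S}^\dagger=\zeta$. It preserves the commutators, so the ordering constants cancel in $m_\alpha$. We group the channels by the sign of $\zeta$. The block $\mathbb{S}_{--}$ is invertible because $\mathbb{S}_{--}^\dagger\mathbb{S}_{--}\ge1$, and we can write
\begin{equation}\label{Ugeneral}
\begin{pmatrix}b_+\\a_-\end{pmatrix}=\UU\begin{pmatrix}a_+\\b_-\end{pmatrix}.
\end{equation}
The condition $\sum_\alpha m_\alpha=0$ says that the two vectors have equal norm, so $\UU$ is unitary. For objects at rest, $\UU=\mathbb{S}$.

Let $\Theta$ be complex conjugation, followed in Sec.~\ref{sec:velocity} by the reflection. Then $\Theta\GO\Theta^{-1}=\mathbb{G}_0^\dagger$. Reciprocity, or the symmetry assumed in Sec.~\ref{sec:friction}, means that $\Theta\VV_\alpha\Theta^{-1}=\VV_\alpha^\dagger$. It follows that $\Theta$ commutes with every $\WW_\alpha$. In terms of $b$, Eq.~\eqref{FE} reads
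\begin{equation}
e=\mathbb{G}_0^\dagger\,p+\WW_0b_0,\qquad p_\alpha=\VV_\alpha^\dagger e+\WW_\alpha b_\alpha .
\end{equation}
Applying $\Theta$ to these equations and to Eq.~\eqref{b} shows that the input $\Theta b$ produces the output $\Theta a$. Therefore
\begin{equation}\label{micro}
\Theta\,\UU\,\Theta^{-1}=\UU^\dagger .
\end{equation}
For nonreciprocal objects at rest, the same step gives a solution for the potentials $\VV_\alpha^T$, so that $\Theta\UU\Theta^{-1}=\tilde\UU^\dagger$.

\section{Counting statistics}\label{app:counting}
Since $\mathbb{S}$ preserves the commutators, $b=\mathcal{U}^\dagger a\,\mathcal{U}$ for a unitary operator $\mathcal{U}$ on Fock space. Let $\rho$ be the thermal state of the sources and $\Psi=\mathcal{U}\rho^{1/2}$. The probability of counting occupations $l$ in the input and $k$ in the output is $|\langle k|\Psi|l\rangle|^2$. Because $\rho$ is diagonal in $l$, the first two moments of the counted $m$ equal those of the operator $m$. They thus reproduce the mean fluxes and $K$.

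We regard $\Psi$ as a unit vector with components $\langle k|\Psi|l\rangle$, and define two commuting sets of annihilation operators on it,
\begin{equation}
\begin{aligned}
\mathcal{A}_i\Psi&=a_i\Psi,&\mathcal{B}_i\Psi&=\Psi a_i^\dagger&&(\zeta_i=+1),\\
\mathcal{A}_i\Psi&=\Psi a_i,&\mathcal{B}_i\Psi&=a_i^\dagger\Psi&&(\zeta_i=-1).
\end{aligned}
\end{equation}
In both cases the counted quantity $\zeta_i(k_i-l_i)$ is represented by $\mathcal{A}_i^\dagger\mathcal{A}_i-\mathcal{B}_i^\dagger\mathcal{B}_i$. The definitions of $\mathcal{U}$ and $\rho$ give
\begin{equation}
\begin{aligned}
\mathcal{U}b_i\rho^{1/2}&=a_i\Psi,&\mathcal{U}a_i\rho^{1/2}&=e^{-x_i/2}\Psi a_i,\\
\mathcal{U}b_i^\dagger\rho^{1/2}&=a_i^\dagger\Psi,&\mathcal{U}a_i^\dagger\rho^{1/2}&=e^{x_i/2}\Psi a_i^\dagger .
\end{aligned}
\end{equation}
We place Eq.~\eqref{Ugeneral} between $\mathcal{U}$ and $\rho^{1/2}$, and do the same with the equivalent relation $(a_+^\dagger,b_-^\dagger)^T=\UU^T(b_+^\dagger,a_-^\dagger)^T$. The result is
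\begin{equation}
\mathcal{A}_i\Psi=\sum_jZ_{ij}\mathcal{B}_j^\dagger\Psi,\qquad\mathcal{B}_j\Psi=\sum_iZ_{ij}\mathcal{A}_i^\dagger\Psi,
\end{equation}
with $Z$ from Eq.~\eqref{Zmoving}, which reduces to $\UU e^{-x/2}$ at rest. These equations determine all components of $\Psi$ recursively from the vacuum component. Hence $\Psi$ is proportional to
\begin{equation}\label{state}
|Z\rangle=\exp\Big(\sum_{ij}Z_{ij}\mathcal{A}_i^\dagger\mathcal{B}_j^\dagger\Big)|0\rangle .
\end{equation}

A singular value decomposition turns $\langle Z|Z\rangle$ into a product of geometric series. It equals $1/\det(1-Z^\dagger Z)$ if all singular values are below one, and is infinite otherwise. As $\Psi$ is normalized, the first case applies to $Z$ itself. Since $e^{\chi\cdot m/2}|Z\rangle=|Z_\chi\rangle$,
\begin{equation}
\langle e^{\chi\cdot m}\rangle=\frac{\langle Z_\chi|Z_\chi\rangle}{\langle Z|Z\rangle}=e^{\phi(\chi)-\phi(0)} .
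\end{equation}
By H\"older's inequality $\phi$ is convex, and so is the set on which it is finite. Summing over the independent frequencies gives Eq.~\eqref{lambda}. For moving objects one also sums over $q$, with $\chi=\hbar\omega\xi^H+\hbar q\xi^F$.

Finally, Eq.~\eqref{micro} and $t_-=e^{x/2}t_+$ give $\Theta Z\Theta^{-1}=e^{x/2}Z^\dagger e^{-x/2}$, and thus $\Theta Z_\chi\Theta^{-1}=Z_{-x-\chi}^\dagger$. The matrices $Z_\chi$ and $Z_{-x-\chi}$ therefore have the same singular values, which proves Eq.~\eqref{FT}. Without reciprocity the same step gives $\tilde\phi(\chi)=\phi(-x-\chi)$.

\section{Inequality for the determinant}\label{app:inequality}
Here we prove Eq.~\eqref{key}. Replacing $Z$ by $Z_\chi$, we may set $\chi=0$. Let $Y=e^\delta Ze^{-\delta}=Z_{2\delta}$. By assumption, the singular values of $Z$ and $Y$ are below one. A similarity transformation in Eq.~\eqref{phi} gives, for small $s$,
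\begin{equation}
\phi(\delta+su)=-\ln\det\left(1-Z^\dagger e^{su}Ye^{-su}\right).
\end{equation}
We differentiate at $s=0$ and use $Y(1-Z^\dagger Y)^{-1}Z^\dagger=(1-YZ^\dagger)^{-1}-1$ to obtain
\begin{equation}\label{grad}
\partial_u\phi(\delta)=\Tr\left\{u\left[(1-YZ^\dagger)^{-1}-(1-Z^\dagger Y)^{-1}\right]\right\}.
\end{equation}

Let $L=(1-ZZ^\dagger)^{-1/2}$ and $R=(1-Z^\dagger Z)^{-1/2}$, which satisfy $LZ=ZR$. We introduce
\begin{equation}\label{X}
X=L(Y-Z)(1-Z^\dagger Y)^{-1}R^{-1},\quad M=L[u,Z]R .
\end{equation}
The map $Y\mapsto X$ is the standard matrix M\"obius transformation that sends $Z$ to zero. The resolvent identity gives
\begin{equation}
\begin{split}
(1-YZ^\dagger)^{-1}-L^2&=L^2(Y-Z)(1-Z^\dagger Y)^{-1}Z^\dagger\\
&=LXRZ^\dagger,\\
(1-Z^\dagger Y)^{-1}-R^2&=R^2Z^\dagger(Y-Z)(1-Z^\dagger Y)^{-1}\\
&=Z^\dagger LXR .
\end{split}
\end{equation}
Subtracting from Eq.~\eqref{grad} its value at $\delta=0$, we therefore find
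\begin{equation}\label{XM}
\partial_u\phi(\delta)-\partial_u\phi(0)=\Tr[XM^\dagger].
\end{equation}
For $\delta=su$ we have $X=sM+O(s^2)$, so the same equation yields
\begin{equation}\label{MM}
\partial_u^2\phi(0)=\|M\|^2 .
\end{equation}
As a check, for $Z=\UU e^{-x/2}$ one has $M=\UU(1+n)^{1/2}\DD\,n^{1/2}$, which reproduces the trace in Eq.~\eqref{noise}.

It remains to bound $\|X\|$. Expanding the products, and using $ZR^2=L^2Z$ together with $R^2-Z^\dagger L^2Z=L^2-ZR^2Z^\dagger=1$, gives Hua's identity~\cite{Hua},
\begin{equation}\label{Hua}
\begin{split}
&(1-Y^\dagger Z)R^2(1-Z^\dagger Y)-(Y-Z)^\dagger L^2(Y-Z)\\
&\qquad=1-Y^\dagger Y .
\end{split}
\end{equation}
Thus $1-X^\dagger X=W^\dagger(1-Y^\dagger Y)W$ with $W=(1-Z^\dagger Y)^{-1}R^{-1}$. This matrix is positive definite. Applying $y\le-\ln(1-y)$ to the eigenvalues of $X^\dagger X$, we get
\begin{equation}\label{XX}
\begin{split}
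\|X\|^2&\le-\ln\det(1-X^\dagger X)\\
&=\phi(2\delta)-2\phi(\delta)+\phi(0).
\end{split}
\end{equation}
The Cauchy-Schwarz inequality applied to Eq.~\eqref{XM}, together with Eqs.~\eqref{MM} and~\eqref{XX}, gives Eq.~\eqref{key}.

\section{Comparison with the bound from the fluctuation theorem}\label{app:compare}
Let $\Sigma=x\cdot m$ and $\theta=\langle\tanh(\Sigma/2)\rangle$. Reference~\cite{Tesser} derives from Eq.~\eqref{FT} alone an inequality of the form~\eqref{mode}, with the cost $2B$ replaced by $\theta/(1-\theta)$. Since $1-\tanh(\Sigma/2)\le e^{-\Sigma/2}$ and $\langle e^{-\Sigma/2}\rangle=e^{-B}$,
\begin{equation}
\frac{\theta}{1-\theta}\ge e^B-1 .
\end{equation}
The exponent $B$ is additive over independent groups of channels, so Eq.~\eqref{mode} is exponentially stronger when many channels contribute. For small $B$, on the other hand, $\theta/(1-\theta)$ can lie below $2B$, by at most a factor of two. We now give a cost that never exceeds either.

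For real $s$, define $Y_s$ and $X_s$ as in Appendix~\ref{app:inequality}, with the complex shift $\delta_s=-(\frac12+is)x$. The singular values of $Y_s$ do not depend on $s$, and the derivation of Eq.~\eqref{XM} is unchanged. By analytic continuation of Eq.~\eqref{FT}, $\partial_u\phi(\delta_s)$ is odd in $s$. Averaging Eq.~\eqref{XM} with any real, even weight $w$ of unit integral therefore gives
\begin{equation}\label{refined}
\frac{(u\cdot\langle m\rangle)^2}{\Var(u\cdot m)}\le\mathcal{C}\equiv\inf_w\Big\|\int ds\,w(s)X_s\Big\|^2 .
\end{equation}
Concentrating $w$ at $s=0$ and using Eq.~\eqref{XX} shows that $\mathcal{C}\le2B$.

Next let $g_s=\langle e^{\delta_s\cdot m}\rangle$, which is real, even in $s$, and nonzero as a ratio of determinants. Put $G_s=e^{\delta_s\cdot m}/g_s$. The formula for $\langle Z|Z\rangle$ and Eq.~\eqref{Hua} remain valid with different matrices in the conjugated and unconjugated positions. They give
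\begin{equation}
\langle G_s^*G_{s'}\rangle=\frac{1}{\det(1-X_s^\dagger X_{s'})}=\langle X_s|X_{s'}\rangle .
\end{equation}
For $G=\int ds\,wG_s$, the average $\langle|G|^2\rangle$ is thus the squared norm of $\int ds\,w|X_s\rangle$. Keeping only the components of this vector with zero and one pair of quanta, we get $1+\mathcal{C}\le\langle|G|^2\rangle$. The choice $w(s)=g_s/[(1-\theta)\cosh\pi s]$ gives $G=[1-\tanh(\Sigma/2)]/(1-\theta)$. The fluctuation theorem implies $\langle\tanh^2(\Sigma/2)\rangle=\theta$, so that $\langle|G|^2\rangle=1/(1-\theta)$. Hence
\begin{equation}
\mathcal{C}\le\min\Big\{2B,\ \frac{\theta}{1-\theta}\Big\}.
\end{equation}

\end{document}
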